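\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cenv}{\mathrm C^*_{\mathrm{env}}}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Comp}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\CP}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal I}
\newcommand{\id}{\mathrm{id}}
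\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[On $\Cst$-envelopes associated to subproduct systems]{On $\Cst$-envelopes associated to subproduct systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subproduct system of $\Cst$-correspondences over a submonoid $P$ of a group. We determine the $\Cst$-envelope of the tensor algebra of $X$ by giving a formula for its Shilov ideal. For $P=\NN$ this solves a problem posed by Viselter in 2011. The formula extends Sehnem's strong covariance relations, and the envelope satisfies a gauge-invariant uniqueness theorem. Over $\NN$, the envelope always lies between the Toeplitz algebra and Viselter's Cuntz--Pimsner algebra, at a position fixed by a single ideal of the coefficient algebra. If that algebra is prime, only the two extremes occur. We apply this to homogeneous ideals in noncommuting variables, to infinite stochastic matrices and to random walks on groups.
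\end{abstract}
\maketitle

\section{Introduction}

Fix a $\Cst$-algebra $A$ and a correspondence over it. The creation operators on the Fock module generate a $\Cst$-algebra, the Toeplitz algebra, and a non-selfadjoint operator algebra, the tensor algebra. The \emph{$\Cst$-envelope} of the tensor algebra is the smallest quotient of the Toeplitz algebra in which the tensor algebra survives completely isometrically. Muhly and Solel identified it, under some hypotheses, with the Cuntz--Pimsner algebra \cite{MS}. Katsoulis and Kribs \cite{KK} removed these hypotheses, using Katsura's form of the Cuntz--Pimsner algebra and his gauge-invariant uniqueness theorem \cite{Katsura}.

The same problem for product systems over a submonoid $P$ of a group $G$ first required a substitute for Katsura's algebra. Building on work of Sims and Yeend \cite{SY}, Sehnem constructed one in \cite{Seh19}. She cuts the Fock module down by ideals of $A$ that depend on a finite set $F\subseteq G$, and imposes the relations that hold in the limit over $F$. The resulting \emph{covariance algebra} contains $A$, and faithfulness on $A$ forces faithfulness on the whole fixed-point algebra. After the partial results in \cite{DK,DKKLL}, she proved that its reduced version is the $\Cst$-envelope of the tensor algebra \cite{Seh22}. Another proof is given in \cite{BBD}.

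In a \emph{subproduct system} $X=(X_p)_{p\in P}$, the multiplication maps $X_p\otimes_AX_r\to X_{pr}$ need only be coisometries. Shalit and Solel introduced these objects to study dilations of semigroups of completely positive maps \cite{SS}. Their tensor algebras $\T^+(X)$ include the universal algebras of row contractions with homogeneous polynomial relations, as well as algebras of subshifts and of Markov chains. For $P=\NN$, Viselter defined a Cuntz--Pimsner quotient $\CP(X)$ of the Toeplitz algebra $\T(X)$ \cite{Vis12}, and he noticed that two basic theorems break down. For the symmetric Fock space, there is no largest gauge-invariant ideal meeting $A$ trivially \cite[Example 2.3]{Vis12}, and the $\Cst$-envelope is $\T(X)$ rather than $\CP(X)$ by a theorem of Arveson \cite[Theorem 8.15]{Arv}. Viselter therefore asked what the $\Cst$-envelope of $\T^+(X)$ is in general \cite[Section 6, Question 4]{Vis12}.

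So far this question has been answered for particular classes. Commutative systems of finite-dimensional Hilbert spaces are treated in \cite{DRS}, and Kakariadis and Shalit obtained results for monomial ideals \cite{KS}. In these examples the envelope is $\T(X)$ or $\CP(X)$. Dor-On and Markiewicz showed that for finite stochastic matrices it may lie strictly between the two \cite{DM17}; see also \cite{CDHLZ}. Most recently, Dor-On, Gekhtman and Prudnikov used space-time boundaries to identify the envelope with the Toeplitz algebra for random walks on infinite groups \cite{DGP}. To the best of our knowledge, it was not known whether $\CP(X)$ is always a quotient of the envelope, nor whether a third possibility can occur for $A=\CC$.

Here we answer Viselter's question for every subproduct system over every submonoid of a group. We make no faithfulness, compactness or amenability assumption. The failure of $X$ to be a product system is measured by the positive operators
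\[
D(\xi)=\ip{\xi}{\xi}-S(\xi)^*S(\xi),\qquad \xi\in X_p,
\]
where $S(\xi)$ is the creation operator. We call them \emph{defects}. Our observation is that Sehnem's construction works for subproduct systems once kernels are taken modulo defects. That is, we regard $a\in A$ as zero in a representation if $a^*a$ is dominated there by a sum of defects, up to an arbitrarily small constant. This leads to ideals $I_F$ of $A$, one for each finite $F\subseteq G$. We prove that the Shilov ideal of $\T^+(X)$ is
\[
J=\Bigl\{b\in\T(X)\Bigm| \lim_F\,\sup_{p\in P}\bigl\|b|_{X_pI_{p^{-1}F}}\bigr\|=0\Bigr\}.
\]
With the same convention on kernels, a representation of $\T(X)/J$ is faithful on the fixed-point algebra exactly when it is faithful on $A$.

For $P=\NN$ only one ideal $N$ of $A$ is involved, namely the kernel modulo defects of the left action on $X_1$. Then $J$ consists of the elements of Viselter's ideal that vanish on all the $X_nN$. So there are always canonical surjections
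\[
\T(X)\longrightarrow\Cenv(\T^+(X))\longrightarrow\CP(X),
\]
and we characterise when each is injective. One of them is injective whenever $A$ is prime. For a homogeneous ideal in finitely many noncommuting variables, a condition in linear algebra decides which. Viselter also asked for a uniqueness theorem for $\CP(X)$ itself \cite[Section 6, Question 1]{Vis12}. We obtain one when $N=0$, and make no claim about that question otherwise.

Several ideas below are borrowed. The limit over finite subsets of $G$, the finite search in Proposition~\ref{prop:existence} and the strategy of Lemma~\ref{lem:intertwine} are adapted from \cite[Definition 3.2, Proposition 3.5 and Lemma 3.6]{Seh19}. Lemma~\ref{lem:ci} follows the proof of \cite[Proposition 3.1]{Seh22}. The equation defining our free vectors also occurs in Viselter's notion of a relatively isometric representation \cite[Definition 3.3]{Vis11}.

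Section~\ref{sec:background} fixes notation and proves some inequalities for defects. Section~\ref{sec:main} constructs $J$ and ends with the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we compare $\T(X)/J$ with earlier constructions and compute it in examples.

\section{Subproduct systems}\label{sec:background}

Throughout, $P$ is a submonoid of a group $G$ with unit $e$, and $\NN$ contains $0$. Ideals of $\Cst$-algebras are closed and two-sided. An inequality that involves a scalar is understood in the unitisation. We write $c_+$ for the positive part of a selfadjoint element $c$.

\subsection{Definitions and notation}
A \emph{correspondence} over $A$ is a right Hilbert $A$-module with a nondegenerate left action of $A$ by adjointable operators.

\begin{defn}[\cite{SS,Vis11}]
A \emph{subproduct system} over $P$ is a family $X=(X_p)_{p\in P}$ of correspondences over $A$, together with adjointable bimodule maps $U_{p,r}\colon X_p\otimes_AX_r\to X_{pr}$, such that for all $p,r,s\in P$:
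\begin{enumerate}
\item[(i)] $X_e=A$, and $U_{e,p}$ and $U_{p,e}$ are the module actions;
\item[(ii)] $U_{p,r}U_{p,r}^*=1$;
\item[(iii)] $U_{pr,s}(U_{p,r}\otimes1)=U_{p,rs}(1\otimes U_{r,s})$.
\end{enumerate}
It is a \emph{product system} if every $U_{p,r}$ is unitary.
\end{defn}

We abbreviate $U_{p,r}(\xi\otimes\eta)$ to $\xi\eta$, and put $X_g=0$ for $g\in G\setminus P$. The \emph{Fock module} is $X^+=\bigoplus_{p\in P}X_p$, and $Q_p$ is the projection onto $X_p$. For $\xi\in X_p$, let $L_\xi$ denote the operator $\eta\mapsto\xi\otimes\eta$. Its adjoint sends $\xi'\otimes\eta$ to $\ip{\xi}{\xi'}\eta$. The \emph{creation operator} $S(\xi)\in\Bound(X^+)$ acts on $X_r$ as $U_{p,r}L_\xi$. Thus
\[
S(\xi)\eta=\xi\eta,\qquad S(\xi)S(\eta)=S(\xi\eta).
\]
We extend $S$ linearly to finitely supported vectors of $X^+$, and we identify $A$ with $S(A)$.

The \emph{tensor algebra} $\T^+=\T^+(X)$ is the closed linear span of the creation operators. The \emph{Toeplitz algebra} $\T=\T(X)$ is the $\Cst$-algebra that they generate. An approximate unit for $A$ is also one for $\T$.

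An ideal of $\T$ is a \emph{boundary ideal} if its quotient map is completely isometric on $\T^+$. There is a largest one, the \emph{Shilov ideal}, and the quotient by it is $\Cenv(\T^+)$; see \cite{Hamana} and \cite[Section 4.3]{BLM}. We shall use the following form of the extension and factorisation theorems for completely bounded maps.

\begin{thm}[{\cite[Theorems 8.2 and 8.4]{Paulsen}}]\label{thm:wittstock}
Let $Y$ be a subspace of a $\Cst$-algebra $B$ and let $\phi\colon Y\to\Bound(H')$ be completely contractive. Then there are a nondegenerate representation $\sigma$ of $B$ on a Hilbert space $H$ and contractions $W_1,W_2\colon H'\to H$ with $\phi(y)=W_1^*\sigma(y)W_2$ for all $y\in Y$.
\end{thm}

\subsection{The grading of the Toeplitz algebra}
For $\xi\in X_p$, give $S(\xi)$ degree $p$ and $S(\xi)^*$ degree $p^{-1}$. A \emph{monomial} is a finite product of such operators, and its degree is the product of their degrees. Let $\T_g$ be the closed linear span of the monomials of degree $g\in G$. Its elements map $X_p$ into $X_{gp}$. We call $\T_e$ the \emph{fixed-point algebra}. Compression to the diagonal,
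\[
E(b)=\bigoplus_{p\in P}Q_pbQ_p,
\]
fixes $\T_e$ and annihilates $\T_g$ for $g\ne e$. So it is a faithful conditional expectation of $\T$ onto $\T_e$.

We call a $^*$-homomorphism $\pi\colon\T\to B$ \emph{gauge-compatible} if $E(\ker\pi)\subseteq\ker\pi$. In that case $\pi(b)\mapsto\pi(E(b))$ is a well-defined positive map on $\pi(\T)$. For $P=\NN$, the map $E$ is the average over the gauge action of the circle, so every $^*$-homomorphism that is equivariant for this action is gauge-compatible.

\subsection{Defects}
The \emph{defect} of $\xi\in X_p$ is
\[
D(\xi)\coloneqq\ip{\xi}{\xi}-S(\xi)^*S(\xi)\in\T_e.
\]
Let $\D$ be the set of all finite sums of defects, where the vectors may come from different fibres. It is closed under sums and positive scalar multiples. For a product system, $\D=\{0\}$.

\begin{lem}\label{lem:defects}
Let $p,r,s\in P$, $\xi,\xi'\in X_p$ and $a\in A$.
\begin{enumerate}
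\item We have $0\le D(\xi)\le\ip{\xi}{\xi}$, and $D(\xi)$ vanishes on $X_e$. Moreover, $D(\xi a)=a^*D(\xi)a$ and $D(\xi+\xi')\le2D(\xi)+2D(\xi')$.
\item Let $\eta\in X_{pr}$ and $\zeta=S(\xi)^*\eta\in X_r$. Then $x=S(\xi)^*S(\eta)-S(\zeta)$ satisfies $x^*x\le\|\xi\|^2D(\eta)$.
\item Every $d\in\D$ satisfies $d|_{X_{rs}}\ge U_{r,s}(d|_{X_r}\otimes1)U_{r,s}^*$.
\end{enumerate}
\end{lem}

\begin{proof}
On $X_s$ we have
\begin{equation}\label{eq:defect}
D(\xi)=L_\xi^*(1-U_{p,s}^*U_{p,s})L_\xi.
\end{equation}
The middle factor is a projection, and it is zero for $s=e$. This gives (1).

For (2), consider the contraction
\[
C=(1\otimes U_{r,s})(U_{p,r}^*\otimes1)\colon X_{pr}\otimes_AX_s\to X_p\otimes_AX_{rs}.
\]
Take adjoints in axiom (iii) and multiply on the left by $1\otimes U_{r,s}$. By axiom (ii), this yields $U_{p,rs}^*=CU_{pr,s}^*$. So for $\theta\in X_s$,
\[
S(\xi)^*S(\eta)\theta=L_\xi^*C\,U_{pr,s}^*U_{pr,s}(\eta\otimes\theta).
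\]
Since $U_{r,s}$ is left $A$-linear, we also have
\[
S(\zeta)\theta=U_{r,s}\bigl((L_\xi^*U_{p,r}^*\eta)\otimes\theta\bigr)=L_\xi^*C(\eta\otimes\theta).
\]
Hence $x=-L_\xi^*C(1-U_{pr,s}^*U_{pr,s})L_\eta$ on $X_s$. The operator $x^*x$ preserves each $X_s$, so \eqref{eq:defect} gives the inequality.

For (3), axioms (ii) and (iii) give $S(\xi)|_{X_{rs}}=U_{pr,s}(S(\xi)|_{X_r}\otimes1)U_{r,s}^*$. Therefore
\[
S(\xi)^*S(\xi)|_{X_{rs}}\le U_{r,s}\bigl(S(\xi)^*S(\xi)|_{X_r}\otimes1\bigr)U_{r,s}^*.
\]
On the other hand, $c|_{X_{rs}}=U_{r,s}(c|_{X_r}\otimes1)U_{r,s}^*$ for $c\in A$. Take $c=\ip{\xi}{\xi}$ and subtract. This proves (3) for $d=D(\xi)$, and the general case follows by summing.
\end{proof}

\section{\texorpdfstring{$\Cst$}{C*}-envelopes associated to subproduct systems}\label{sec:main}

We first introduce the property that replaces injectivity on $A$. We then construct a quotient of $\T$ that has this property, and finally show that it is the $\Cst$-envelope.

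\subsection{Strongly injective representations}

\begin{defn}\label{def:kernel}
Let $\pi$ be a $^*$-homomorphism defined on $\T$ or on $\T_e$. Its \emph{kernel modulo defects} is
\[
N_\pi\coloneqq\{a\in A\mid\text{for every }\eps>0\text{ there is }d\in\D\text{ with }\pi(a^*a)\le\eps+\pi(d)\}.
\]
We call $\pi$ \emph{strongly injective} if $N_\pi=0$.
\end{defn}

Note that $N_\pi\subseteq N_{\sigma\circ\pi}$ for any $^*$-homomorphism $\sigma$, with equality if $\sigma$ is injective on $\pi(\T_e)$.

\begin{lem}\label{lem:cut}
The set $N_\pi$ is an ideal of $A$. If $c=c^*\in A$, $t\ge0$ and $\pi(c)\le t+\pi(d)$ for some $d\in\D$, then $(c-t)_+\in N_\pi$.
\end{lem}

\begin{proof}
The inequality $(a+a')^*(a+a')\le2a^*a+2a'^*a'$ shows that $N_\pi$ is closed under sums and under norm limits. It is a left ideal because $(a'a)^*a'a\le\|a'\|^2a^*a$. It is a right ideal because $a'^*\D a'\subseteq\D$ for $a'\in A$.

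Put $a=(c-t)_+\in A$. Multiplying $\pi(c)-t\le\pi(d)$ by $\pi(a)$ on both sides gives $\pi(a^3)\le\pi(ada)$. As $ada\in\D$, the ideal $N_\pi$ contains $a^{3/2}$ and hence $a$.
\end{proof}

Let $\tau$ be a representation of $\T$ on a Hilbert space $H$. We call $h\in H$ a \emph{free vector} if $\tau(d)h=0$ for all $d\in\D$. Equivalently,
\begin{equation}\label{eq:free}
\|\tau(S(\xi))h\|^2=\ip{h}{\tau(\ip{\xi}{\xi})h}\qquad\text{for all }p\in P,\ \xi\in X_p.
\end{equation}
The free vectors form a closed subspace. It is invariant under $\tau(A)$ because $a^*\D a\subseteq\D$.

\begin{lem}\label{lem:free}
If $\pi\colon\T\to B$ is strongly injective, then $B$ has a representation $\sigma$ such that $A$ acts faithfully on the space of free vectors of $\sigma\circ\pi$.
\end{lem}

\begin{proof}
Let $0\ne a\in A$. Since $a\notin N_\pi$, there is $\eps>0$ such that for every $d\in\D$ some state $\omega_d$ of $B$ satisfies $\omega_d(\pi(a^*a-d))>\eps$. The set $\D$ is directed by the operator order. Let $\omega$ be a weak$^*$ cluster point of the net $(\omega_d)$. It is a positive functional with $\omega(\pi(a^*a))\ge\eps$. If $d_0\in\D$ and $d\ge nd_0$, then $\omega_d(\pi(d_0))\le\|a\|^2/n$. So $\omega$ vanishes on $\pi(\D)$. Its GNS vector is therefore free and is not annihilated by $a$. Let $\sigma$ be the direct sum of these GNS representations over all $a\ne0$.
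\end{proof}

\begin{lem}\label{lem:ci}
A strongly injective and gauge-compatible $^*$-homomorphism $\pi$ of $\T$ is completely isometric on $\T^+$.
\end{lem}

\begin{proof}
Let $\eta\in(X^+)^n$ be a column of finitely supported vectors, with components $\eta_{i,p}\in X_p$. Let $S(\eta)$ be the corresponding column over $\T^+$. Then
\[
E(S(\eta)^*S(\eta))=\ip{\eta}{\eta}-d_\eta,\qquad\text{where }d_\eta=\sum_{i,p}D(\eta_{i,p})\in\D.
\]
Let $b$ be an $n\times n$ matrix whose entries are finite sums of creation operators. Since $S(b\eta)=bS(\eta)$, we have
\[
\pi\bigl(S(b\eta)^*S(b\eta)\bigr)\le\|\pi(b)\|^2\,\pi\bigl(S(\eta)^*S(\eta)\bigr).
\]
Apply the positive map induced by $E$. With $t=\|\pi(b)\|^2\|\eta\|^2$, we get
\[
\pi(\ip{b\eta}{b\eta})\le t+\pi(d_{b\eta}).
\]
By Lemma~\ref{lem:cut}, $(\ip{b\eta}{b\eta}-t)_+\in N_\pi=0$. So $\|b\eta\|\le\|\pi(b)\|\|\eta\|$. The vectors $\eta$ are dense in $(X^+)^n$, and hence $\|b\|\le\|\pi(b)\|$. The matrices $b$ are dense in $M_n(\T^+)$, which finishes the proof.
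\end{proof}

\subsection{Cutting down the Fock module}
For $R\subseteq P$, let $N_R$ be the kernel modulo defects of the action of $\T_e$ on $\bigoplus_{r\in R}X_r$. Thus $a\in N_R$ means that for each $\eps>0$ there is a single $d\in\D$ with
\[
a^*a\le\eps+d\quad\text{on }X_r\text{ for all }r\in R.
\]
The ideal $N_R$ decreases as $R$ grows, and $N_\emptyset=A$. We write $N_r$ for $N_{\{r\}}$. By Lemma~\ref{lem:defects}(3), an inequality $a^*a\le\eps+d$ on $X_r$ implies the same inequality on every $X_{rs}$. So
\begin{equation}\label{eq:principal}
N_{rP}=N_r\qquad\text{for all }r\in P.
\end{equation}

For a finite set $F\subseteq G$, put
\[
I_F\coloneqq\bigcap\{N_{P\cap gP}\mid g\in F,\ e\notin gP\},
\]
where an empty intersection means $A$. For $p\in P$ this gives
\begin{equation}\label{eq:IF}
I_{p^{-1}F}=\bigcap\{N_{P\cap p^{-1}gP}\mid g\in F,\ p\notin gP\}.
\end{equation}
By Cohen factorisation, the set $X_pI_{p^{-1}F}$ of products is a closed submodule of $X_p$. For $b\in\T$, let
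\[
\|b\|_F\coloneqq\sup\bigl\{\|b\eta\|\bigm| p\in P,\ \eta\in X_pI_{p^{-1}F},\ \|\eta\|\le1\bigr\}.
\]
These seminorms are bounded by the norm of $\T$, and they decrease as $F$ grows. For $b\in\T_e$, the number $\|b\|_F$ is the norm of the adjointable operator that $b$ induces on
\[
X_F\coloneqq\bigoplus_{p\in P}X_pI_{p^{-1}F}.
\]

\begin{defn}\label{def:J}
Let $\|b\|_\infty\coloneqq\lim_F\|b\|_F$, the limit being taken over the finite subsets of $G$, and let
\[
J\coloneqq\{b\in\T\mid\|b\|_\infty=0\}.
\]
\end{defn}

\begin{lem}\label{lem:ideal}
The set $J$ is an ideal of $\T$ with $E(J)\subseteq J$. An element $b\in\T$ lies in $J$ if and only if $E(b^*b)$ does.
\end{lem}

\begin{proof}
It is clear that $J$ is a closed left ideal. An element $c\in\T_g$ maps $X_pI_{p^{-1}F}$ into $X_{gp}I_{p^{-1}F}=X_{gp}I_{(gp)^{-1}gF}$. So $\|bc\|_F\le\|b\|_{gF}\|c\|$, and $J\T_g\subseteq J$. Hence $J$ is also a right ideal. For $\eta\in X_p$ we have $E(b)\eta=Q_pb\eta$ and $\ip{b\eta}{b\eta}=\ip{\eta}{E(b^*b)\eta}$. Thus $\|E(b)\|_F\le\|b\|_F$ and $\|b\|_F^2=\|E(b^*b)\|_F$, which gives the other claims.
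\end{proof}

\begin{prop}\label{prop:existence}
The quotient map $q\colon\T\to\T/J$ is strongly injective.
\end{prop}

\begin{proof}
Suppose that $a\in N_q$ has norm one. Choose $d=\sum_{i=1}^nD(\xi_i)\in\D$ with $q(a^*a-d)\le\frac14$. Then $(a^*a-d-\frac14)_+$ lies in $J\cap\T_e$. So it has norm at most $\frac14$ on $X_F$ for some finite $F\subseteq G$. It follows that
\begin{equation}\label{eq:negative}
y\coloneqq a^*a-d-\tfrac12\le0\quad\text{on }X_F.
\end{equation}
We shall find a vector in $X_F$ that contradicts this.

Call $p\in P$ \emph{active} if the inequality $y\le0$ fails on $X_p$. The unit $e$ is active, because $d$ vanishes on $X_e=A$ and $\|a\|=1$. Among the active elements, choose $p$ so that $\{g\in F\mid p\in gP\}$ has the largest possible cardinality. Choose $\eta\in X_p$ so that $c\coloneqq\ip{\eta}{y\eta}$ has $c_+\ne0$.

We first compare $c$ with $S(\eta)^*yS(\eta)$. Put $\xi_0=a\in X_e$ and $z=\frac12+\sum_{i=1}^n\ip{\xi_i}{\xi_i}$. Then
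\[
y=\sum_{i=0}^nS(\xi_i)^*S(\xi_i)-z,\qquad c=\sum_{i=0}^n\ip{\xi_i\eta}{\xi_i\eta}-\ip{z^{1/2}\eta}{z^{1/2}\eta}.
\]
With $d'=\sum_{i=0}^nD(\xi_i\eta)\in\D$, we obtain
\begin{equation}\label{eq:transport}
S(\eta)^*yS(\eta)=c-d'+D(z^{1/2}\eta)\ge c-d'.
\end{equation}

Now let $g\in F$ with $p\notin gP$, and let $r\in P\cap p^{-1}gP$. Then $pr$ lies in $gP$, and it lies in every $g'P$ that contains $p$. By the choice of $p$, the element $pr$ is not active. So $y\le0$ on $X_{pr}$, and hence $S(\eta)^*yS(\eta)\le0$ on $X_r$. By \eqref{eq:transport}, $c\le d'$ on $X_r$. Since $d'$ does not depend on $r$, Lemma~\ref{lem:cut} gives $c_+\in N_{P\cap p^{-1}gP}$.

This holds for every $g\in F$ with $p\notin gP$. So $c_+\in I_{p^{-1}F}$ by \eqref{eq:IF}, and $\eta c_+\in X_F$. But
\[
\ip{\eta c_+}{y\eta c_+}=c_+cc_+=c_+^3
\]
is positive and nonzero. This contradicts \eqref{eq:negative}.
\end{proof}

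\subsection{The covariance algebra of a subproduct system}
It remains to show that no further quotient can be taken. The reason is that, on the vectors generated from a free vector by $X_F$, any representation acts like the Fock representation.

\begin{lem}\label{lem:intertwine}
Let $b\in\T$ be a finite sum of monomials. There is a finite set $F\subseteq G$ such that
\begin{equation}\label{eq:intertwine}
\tau(b)\tau(S(\eta))h=\tau(S(b\eta))h
\end{equation}
for every representation $\tau$ of $\T$, every free vector $h$, every $p\in P$ and every $\eta\in X_pI_{p^{-1}F}$.
\end{lem}

\begin{proof}
If $F$ works for $b$, then so does any larger finite set. So we may assume that $b$ is a monomial. Suppose that $F_1$ works for a monomial $b_1$ and that $F_2$ works for a monomial $b_2$ of degree $g$. Put $F=g^{-1}F_1\cup F_2$. If $\eta\in X_pI_{p^{-1}F}$, then $b_2\eta\in X_{gp}I_{(gp)^{-1}F_1}$. Hence
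\[
\tau(b_1b_2)\tau(S(\eta))h=\tau(b_1)\tau(S(b_2\eta))h=\tau(S(b_1b_2\eta))h.
\]
It therefore suffices to treat $S(\xi)$ and $S(\xi)^*$ for $\xi\in X_s$, $s\in P$. For $S(\xi)$ the empty set works. We show that $F=\{s\}$ works for $b=S(\xi)^*$.

Suppose first that $p\in sP$. By Lemma~\ref{lem:defects}(2), the operator $x=bS(\eta)-S(b\eta)$ satisfies $x^*x\le\|\xi\|^2D(\eta)$. So $\tau(x)h=0$, which is \eqref{eq:intertwine}.

Suppose next that $p\notin sP$. Then $b\eta=0$, and we must show that $\tau(x)h=0$ for $x=S(\xi)^*S(\eta)$. Put $R=P\cap p^{-1}sP$, and write $\eta=\eta'a$ with $\eta'\in X_p$ and $a\in N_R$. Given $\eps>0$, choose $d\in\D$ with $a^*a\le\eps+d$ on $X_r$ for all $r\in R$. Let $M=\|\xi\|^2\|\eta'\|^2$. For $r\in R$ we have $x^*x\le Ma^*a\le M(\eps+d)$ on $X_r$. For $r\notin R$ we have $pr\notin sP$, so $x$ vanishes on $X_r$. Thus $x^*x\le M(\eps+d)$ on all of $X^+$. It follows that $\|\tau(x)h\|^2\le M\eps\|h\|^2$, and $\eps$ was arbitrary.
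\end{proof}

\begin{lem}\label{lem:lower}
Let $\pi\colon\T\to B$ be a $^*$-homomorphism.
\begin{enumerate}
\item If $\pi$ is strongly injective, then $\|b\|_\infty\le\|\pi(b)\|$ for all $b\in\T_e$.
\item If $\pi$ is completely isometric on $\T^+$, then $\|b\|_\infty\le\|\pi(b)\|$ for all $b\in\T$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity, we may assume that $b$ is a finite sum of monomials, all of degree $e$ in case (1). Take $F$ as in Lemma~\ref{lem:intertwine}, and let $\eta\in X_pI_{p^{-1}F}$. It is enough to show that $\|b\eta\|\le\|\pi(b)\|\|\eta\|$.

(1) Let $\tau=\sigma\circ\pi$, with $\sigma$ as in Lemma~\ref{lem:free}. Here $b\eta\in X_p$. For a free unit vector $h$, equations \eqref{eq:free} and \eqref{eq:intertwine} give
\[
\ip{h}{\tau(\ip{b\eta}{b\eta})h}=\|\tau(b)\tau(S(\eta))h\|^2\le\|\pi(b)\|^2\|\eta\|^2.
\]
Since $A$ acts faithfully on the free vectors, the supremum of the left-hand side over $h$ is $\|b\eta\|^2$.

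(2) Represent $A$ faithfully and nondegenerately on a Hilbert space $K$. Put $H'=X^+\otimes_AK$, and identify $K$ with $X_e\otimes_AK\subseteq H'$. The map $\pi(x)\mapsto x\otimes1$ is a complete contraction from $\pi(\T^+)$ to $\Bound(H')$. Theorem~\ref{thm:wittstock} provides a nondegenerate representation $\sigma$ of $\pi(\T)$ and contractions $W_1,W_2$ such that $\tau=\sigma\circ\pi$ satisfies
\[
W_1^*\tau(x)W_2=x\otimes1\qquad\text{for all }x\in\T^+.
\]
Letting $x$ run through an approximate unit of $A$, we find $W_1^*W_2=1$. Then $(W_1-W_2)^*(W_1-W_2)\le0$. So $W_1$ and $W_2$ are one and the same isometry $W$.

Let $k\in K$ and $h=Wk$. For any $s\in P$ and $\xi\in X_s$ we have $W^*\tau(S(\xi))h=\xi\otimes k$. Since $\ip{\xi}{\xi}\in\T^+$, we also have $\ip{h}{\tau(\ip{\xi}{\xi})h}=\|\xi\otimes k\|^2$. Hence
\[
\|\xi\otimes k\|^2=\|W^*\tau(S(\xi))h\|^2\le\|\tau(S(\xi))h\|^2=\|\xi\otimes k\|^2-\ip{h}{\tau(D(\xi))h}.
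\]
As $D(\xi)\ge0$, equality holds throughout. So $h$ is free, and $\tau(S(\xi))h$ lies in the range of $W$. Thus $\tau(S(\xi))h=W(\xi\otimes k)$. By linearity, this formula holds for all finitely supported vectors of $X^+$, and in particular for $b\eta$. Now \eqref{eq:intertwine} gives
\[
\|b\eta\otimes k\|=\|\tau(S(b\eta))h\|=\|\tau(b)\tau(S(\eta))h\|\le\|\pi(b)\|\|\eta\|\|k\|.
\]
The supremum of the left-hand side over unit vectors $k$ is $\|b\eta\|$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $P$ be a submonoid of a group $G$, and let $X$ be a subproduct system over $P$ with coefficient algebra $A$. Let $J$ be the ideal of Definition~\textup{\ref{def:J}}, and let $q\colon\T(X)\to\T(X)/J$ be the quotient map. Then:
\begin{enumerate}
\item[\textup{(C1)}] $J$ is the Shilov ideal of $\T^+(X)$, so that
\[
\Cenv(\T^+(X))\cong\T(X)/J.
\]
\item[\textup{(C2)}] The map $q$ is gauge-compatible and strongly injective. For a gauge-compatible $^*$-homomorphism $\pi$ of $\T(X)$, the following are equivalent: $\pi$ is strongly injective; $\pi$ is completely isometric on $\T^+(X)$; $\ker\pi\subseteq J$.
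\item[\textup{(C3)}] A $^*$-homomorphism $\sigma$ of $\T(X)/J$ is faithful on $q(\T_e)$ if and only if $\sigma\circ q$ is strongly injective. It is faithful if and only if $\sigma\circ q$ is strongly injective and gauge-compatible.
\end{enumerate}
In particular, $J$ is the same for all groups containing $P$.
\end{thm}

\begin{proof}
The map $q$ is gauge-compatible by Lemma~\ref{lem:ideal} and strongly injective by Proposition~\ref{prop:existence}. So $J$ is a boundary ideal by Lemma~\ref{lem:ci}. It contains every boundary ideal by Lemma~\ref{lem:lower}(2). This proves (C1). The last assertion of the theorem follows, as the Shilov ideal does not involve $G$.

Let $\pi$ be gauge-compatible. If $\pi$ is strongly injective, then it is completely isometric on $\T^+$ by Lemma~\ref{lem:ci}. This in turn implies $\ker\pi\subseteq J$ by (C1). If $\ker\pi\subseteq J$, then $q$ factors through $\pi$, and so $N_\pi\subseteq N_q=0$. This proves (C2).

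If $\sigma$ is faithful on $q(\T_e)$, then $N_{\sigma\circ q}=N_q=0$. Conversely, if $\sigma\circ q$ is strongly injective, then $\ker(\sigma\circ q)\cap\T_e\subseteq J$ by Lemma~\ref{lem:lower}(1). This is the first half of (C3), and the second half follows from (C2).
\end{proof}

In keeping with \cite{Seh19,Seh22}, we call $\T(X)/J$ the \emph{reduced covariance algebra} of $X$.

\begin{example}
Let $X_n$ be the $n$th symmetric power of $\CC^2$, and let $\xi_1,\xi_2$ be an orthonormal basis of $X_1$. Then $D(\xi_1)+D(\xi_2)$ acts on $X_n$ as the scalar $n/(n+1)$. So this sum of defects equals $1$ in $\T/\Comp(X^+)\cong C(S^3)$. Viselter's example \cite[Example 2.3]{Vis12} rests on the many gauge-invariant quotients of $C(S^3)$. The nonzero ones are all faithful on $A=\CC$, but none of them is strongly injective.
\end{example}

\section{Comparison with other constructions}\label{sec:examples}

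\subsection{Sehnem's covariance algebra}
Let $X$ be a product system. Then $\D=\{0\}$, so strong injectivity means injectivity on $A$. The ideal $N_R$ is the intersection of the kernels of the left actions on $X_r$ for $r\in R$. Hence $X_F$ is the module in \cite[(3.1)]{Seh19}, and the ideal $J_e$ of that paper is the preimage of $J\cap\T_e$ in the universal fixed-point algebra. So her covariance algebra maps onto $\T/J$ by a graded $^*$-homomorphism that is injective on the fixed-point algebra. The expectation on $\T/J$ is faithful by Lemma~\ref{lem:ideal}, and thus $\T/J$ is the reduced version of her algebra. In this case (C1) is contained in \cite[Theorem 5.1]{Seh22}, and (C3) is the reduced form of \cite[Theorem 3.10]{Seh19}.

\subsection{Viselter's Cuntz--Pimsner algebra}
Let $P=\NN$ and $G=\ZZ$. Viselter's algebra is $\CP(X)=\T/\V$, where
\[
\V=\{b\in\T\mid\lim_{n\to\infty}\|bQ_n\|=0\}.
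\]
This is a gauge-invariant ideal \cite[Theorem 2.5]{Vis12}. Viselter assumes faithful left actions, but neither the definition nor this fact uses that assumption. Put
\[
N\coloneqq N_1=\{a\in A\mid\text{for every }\eps>0\text{ there is }d\in\D\text{ with }a^*a\le\eps+d\text{ on }X_1\},
\]
and let $N^\perp=\{a\in A\mid aN=0\}$.

\begin{thm}\label{thm:N}
For every subproduct system $X$ over $\NN$, the Shilov ideal of $\T^+(X)$ is
\begin{equation}\label{eq:JN}
J=\{b\in\V\mid b\text{ vanishes on }X^+N\}.
\end{equation}
So there are canonical surjections $\T(X)\to\Cenv(\T^+(X))\to\CP(X)$. Moreover:
\begin{enumerate}
\item the second surjection is injective if and only if $N=0$;
\item the first is injective if and only if no nonzero $a\in N^\perp$ satisfies $aQ_0\in\T(X)$;
\item if $A$ acts on $X_1$ by compact operators, then $\V=\Comp(X^+)$ and $J=\Comp(X^+N^\perp)$.
\end{enumerate}
\end{thm}

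\begin{proof}
The sets $F=\{-m,\dots,m\}$ are cofinal among the finite subsets of $\ZZ$. By \eqref{eq:IF} and \eqref{eq:principal}, the ideal $I_{F-n}$ equals $A$ for $n\ge m$ and equals $N_{1+\NN}=N$ for $n<m$. Hence
\[
\|b\|_\infty=\max\Bigl\{\sup_n\|b|_{X_nN}\|,\ \limsup_n\|bQ_n\|\Bigr\}.
\]
Together with Theorem~\ref{thm:main}, this gives \eqref{eq:JN}.

(1) If $N=0$, then $J=\V$. Suppose that $0\ne a\in N$. Given $\eps>0$, choose $d\in\D$ with $a^*a\le\eps+d$ on $X_n$ for all $n\ge1$. Put $u=(1+\eps^{-1}d)^{-1}$. The element $au$ lies in $\T$ and agrees with $a$ on $X_0$. On $X_n$ for $n\ge1$ we have $ua^*au\le\eps+udu\le2\eps$. So $\|au-aQ_0\|^2\le2\eps$, and therefore $aQ_0\in\T$. This element belongs to $\V$ but does not vanish on $X_0N$. Hence $J\ne\V$.

(2) If $a\in N^\perp$ and $aQ_0\in\T$, then $aQ_0\in J$ by \eqref{eq:JN}. Conversely, suppose that $J\ne0$. By Lemma~\ref{lem:ideal} and faithfulness of $E$, there is a positive $b\in J\cap\T_e$ of norm one. Then $x=(b-\frac12)_+$ is a nonzero element of $J\cap\T_e$, and it vanishes on $X_n$ for large $n$. Let $n$ be the largest degree in which $x$ is nonzero. Choose $\xi\in X_n$ with $a=\ip{\xi}{x\xi}\ne0$. Then $aQ_0=S(\xi)^*xS(\xi)\in J$, and so $a\in N^\perp$.

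(3) Let $a\in A$, and approximate $a|_{X_1}$ by a finite sum $\kappa=\sum_i|\xi_i\rangle\langle\eta_i|$ of rank-one operators. The operator $a-\sum_iS(\xi_i)S(\eta_i)^*$ acts as $a$ on $X_0$. On $X_{n+1}$ it acts as $U_{1,n}((a|_{X_1}-\kappa)\otimes1)U_{1,n}^*$. So $aQ_0\in\V$. The operators $S(\xi)aQ_0S(\eta)^*$ span a dense subspace of $\Comp(X^+)$, and thus $\Comp(X^+)\subseteq\V$.

The algebra $A$ acts by compact operators on every tensor power of $X_1$ \cite[Proposition 4.7]{Lance}, and hence on every $X_n$. So $bQ_n$ is compact for all $b\in\T$. If $b\in\V$ is homogeneous, then $b=\sum_nbQ_n$ in norm, and $b$ is compact. By Fej\'er's theorem, the gauge-invariant ideal $\V$ is the closed span of its homogeneous elements. Hence $\V=\Comp(X^+)$. Finally, since $X^+$ is full, the ideal $J$ of $\Comp(X^+)$ equals $\Comp(X^+I)$ for $I=\{a\in A\mid aQ_0\in J\}$. By \eqref{eq:JN}, $I=N^\perp$.
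\end{proof}

For the tensor powers of one correspondence, $N$ is the kernel of the left action. So $N^\perp$ plays the part that the annihilator of this kernel plays in \cite{Katsura}.

\begin{cor}
Suppose that $N=0$. Then $\V$ is the largest gauge-invariant ideal of $\T(X)$ whose quotient map is strongly injective. A gauge-equivariant representation of $\CP(X)$ is faithful if and only if the induced representation of $\T(X)$ is strongly injective.
\end{cor}

\begin{proof}
Here $\V=J$, so (C2) and (C3) apply.
\end{proof}

\subsection{Prime coefficient algebras and homogeneous ideals}
A nonzero $\Cst$-algebra is \emph{prime} if all its nonzero ideals are essential. Simple $\Cst$-algebras are prime. Let $e_1,\dots,e_k$ be the generators of $\NN^k$.

\begin{thm}\label{thm:prime}
Let $X$ be a subproduct system over $\NN^k$ whose coefficient algebra is prime. Put $\Sigma=\{i\mid N_{e_i}=0\}$. Then the Shilov ideal of $\T^+(X)$ consists of those $b\in\T(X)$ for which
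\[
\lim_{m\to\infty}\sup\{\|bQ_p\|\mid p\in\NN^k,\ p_i\ge m\text{ for all }i\in\Sigma\}=0.
\]
In particular, for $k=1$ the $\Cst$-envelope is $\CP(X)$ if $N=0$, and it is $\T(X)$ otherwise.
\end{thm}

\begin{proof}
Let $F=\{-m,\dots,m\}^k$ and $p\in\NN^k$. For $g\in\ZZ^k$, let $r(g)$ be the coordinatewise maximum of $g-p$ and $0$. Then $\NN^k\cap(g-p+\NN^k)=r(g)+\NN^k$. By \eqref{eq:IF} and \eqref{eq:principal},
\[
I_{F-p}=\bigcap\{N_{r(g)}\mid g\in F,\ r(g)\ne0\}.
\]
Suppose that $p_i<m$ for some $i\in\Sigma$. Then $g=(p_i+1)e_i$ lies in $F$ and $r(g)=e_i$. So $I_{F-p}=0$.

Suppose instead that $p_i\ge m$ for all $i\in\Sigma$. If $g\in F$ and $r(g)\ne0$, then $r(g)\in e_j+\NN^k$ for some $j\notin\Sigma$. Hence $N_{r(g)}\supseteq N_{e_j}\ne0$ by \eqref{eq:principal}. So $I_{F-p}$ is a finite intersection of essential ideals, and is essential. The restriction map $\Bound(X_p)\to\Bound(X_pI_{F-p})$ is then injective, hence isometric. Applying it to $Q_pb^*bQ_p$ shows that $b$ has norm $\|bQ_p\|$ on $X_pI_{F-p}$.

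Thus $\|b\|_F$ is the supremum in the statement, and Theorem~\ref{thm:main} applies. If $\Sigma=\emptyset$, the supremum runs over all $p$, so that $J=0$.
\end{proof}

For Hilbert space fibres, $\Sigma$ is easy to find.

\begin{lem}\label{lem:finite}
Let $A=\CC$ and let $X_r$ be finite-dimensional. Then $N_r=0$ if and only if there is a unit vector $\zeta\in X_r$ with $\|\xi\zeta\|=\|\xi\|$ for all $p\in P$ and $\xi\in X_p$.
\end{lem}

\begin{proof}
The condition on $\zeta$ says that $d\zeta=0$ for all $d\in\D$. If there is such a $\zeta$, then $1\notin N_r$. Suppose that there is none. The kernels of the operators $d|_{X_r}$ form a downward directed family of finite-dimensional spaces with zero intersection, so one of them is zero. A multiple of the corresponding $d$ dominates $1$ on $X_r$, and hence $N_r=\CC$.
\end{proof}

Let $H=\CC^m$, and let $\mathfrak a=\bigoplus_{n\ge2}\mathfrak a_n$ be a homogeneous two-sided ideal in the free algebra $\bigoplus_{n\ge0}H^{\otimes n}$. The spaces $X_n=H^{\otimes n}\ominus\mathfrak a_n$ form a subproduct system, in which $\xi\eta$ is the orthogonal projection of $\xi\otimes\eta$ \cite{SS}.

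\begin{cor}\label{cor:ideals}
If there is a nonzero linear functional $\lambda$ on $H$ with
\begin{equation}\label{eq:lambda}
(\id\otimes\lambda)(\mathfrak a_{n+1})\subseteq\mathfrak a_n\qquad\text{for all }n\ge1,
\end{equation}
then $\Cenv(\T^+(X))=\T(X)/\Comp(X^+)$. Otherwise $\Cenv(\T^+(X))=\T(X)$.
\end{cor}

\begin{proof}
Let $\zeta\in H$ be a unit vector and let $\lambda=\ip{\zeta}{\cdot}$. For $\xi\in X_n$, we have $\|\xi\zeta\|=\|\xi\|$ exactly when $\xi\otimes\zeta\perp\mathfrak a_{n+1}$. This means that $\xi\perp(\id\otimes\lambda)(\mathfrak a_{n+1})$. So $\zeta$ is as in Lemma~\ref{lem:finite} if and only if \eqref{eq:lambda} holds. Now use Theorem~\ref{thm:N}(3).
\end{proof}

Condition \eqref{eq:lambda} does not involve the inner product. So the alternative that occurs is unchanged by invertible linear substitutions of the variables.

\begin{example}
Suppose that $\mathfrak a$ is generated by $\mathfrak a_2$. Then $\mathfrak a_{n+1}=\mathfrak a_n\otimes H+H^{\otimes(n-1)}\otimes\mathfrak a_2$, and \eqref{eq:lambda} reduces to $\mathfrak a_2\subseteq H\otimes\ker\lambda$. So the envelope is $\T(X)$ exactly when the right tensor factors of the relations span $H$. If instead $\mathfrak a$ is spanned by monomials, as in \cite{KS}, then a functional with \eqref{eq:lambda} exists exactly when some letter can be appended to every allowed word.
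\end{example}

\begin{example}
Let $P\cong\NN^k$ be the monoid of dominant weights of a simply connected compact Lie group. Let $X_p$ be the irreducible representation of highest weight $p$, with a fixed unit highest weight vector $v_p$. The equivariant coisometries with $U_{p,r}(v_p\otimes v_r)=v_{p+r}$ make $X$ a subproduct system. For $p\ne0$ we have $\dim X_p\ge2$, and $U_{p,p}$ vanishes on antisymmetric tensors. So $\|\xi\zeta\|^2\le\frac12$ for orthogonal unit vectors $\xi,\zeta\in X_p$. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:prime}, $\Cenv(\T^+(X))=\T(X)$.
\end{example}

\subsection{Stochastic matrices and random walks}
Let $\Pi$ be a stochastic matrix on a countable set $\Omega$, and write $\Pi^n_{ij}$ for the entries of its $n$th power. We recall the subproduct system of \cite{DM14}, with coefficients in $A=c_0(\Omega)$. Let $1_j\in A$ be the characteristic function of $j\in\Omega$. The correspondence $X_n$ is densely spanned by vectors $\xi^n_{ij}$, one for each pair with $\Pi^n_{ij}>0$. Its structure is given by
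\[
a\,\xi^n_{ij}\,a'=a(i)a'(j)\xi^n_{ij},\qquad\ip{\xi^n_{ij}}{\xi^n_{kl}}=\delta_{ik}\delta_{jl}1_j,
\]
and the multiplication is
\[
\xi^n_{ij}\xi^m_{jk}=\bigl(\Pi^n_{ij}\Pi^m_{jk}/\Pi^{n+m}_{ik}\bigr)^{1/2}\xi^{n+m}_{ik}.
\]

Let $\Omega_0$ be the set of those $j\in\Omega$ for which there is a nonempty finite set $\Lambda$ of pairs $(n,i)$ with $\Pi^n_{ij}>0$, such that
\begin{equation}\label{eq:markov}
\sup_{k:\,\Pi_{jk}>0}\ \min_{(n,i)\in\Lambda}\ \frac{\Pi^n_{ij}\Pi_{jk}}{\Pi^{n+1}_{ik}}<1.
\end{equation}
The quotient is the probability that a path of length $n+1$ from $i$ to $k$ makes its last step from $j$. The next result extends the computations for finite matrices in \cite{DM17,CDHLZ}.

\begin{prop}\label{prop:markov}
For every stochastic matrix $\Pi$ we have $N=c_0(\Omega_0)$. So the Shilov ideal consists of the elements of $\V$ that vanish on $X^+1_j$ for all $j\in\Omega_0$.
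\end{prop}

\begin{proof}
The defect $D(\xi^n_{ij})$ annihilates $\xi^1_{lk}$ for $l\ne j$. It multiplies $\xi^1_{jk}$ by $1-\Pi^n_{ij}\Pi_{jk}/\Pi^{n+1}_{ik}$. If \eqref{eq:markov} holds, then a multiple of $\sum_{(n,i)\in\Lambda}D(\xi^n_{ij})$ dominates $1_j$ on $X_1$. So $1_j\in N$.

Conversely, let $1_j\in N$, and choose $d\in\D$ with $1_j\le\frac14+d$ on $X_1$. Approximate the vectors that occur in $d$ by finite linear combinations of the $\xi^n_{il}$. Lemma~\ref{lem:defects}(1) then gives a constant $M$ and a finite sum $d'$ of defects $D(\xi^n_{il})$ with $d\le\frac14+Md'$. So each $\xi^1_{jk}$ is an eigenvector of $d'$ with eigenvalue at least $1/(2M)$. Only the terms with $l=j$ contribute to this eigenvalue, and the corresponding pairs $(n,i)$ satisfy \eqref{eq:markov}. The last statement follows from Theorem~\ref{thm:N}.
\end{proof}

The envelope of the tensor algebra of a random walk was found in \cite{DM17} for finite groups and in \cite{DGP} for infinite groups. Proposition~\ref{prop:markov} gives it without boundary theory, for every irreducible step distribution other than a point mass. In particular, the walk may be periodic or have infinite support.

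\begin{cor}
Let $\mu$ be a probability measure on a countable group $\Gamma$. Suppose that its support has at least two elements and generates $\Gamma$ as a semigroup. Let $X$ be the subproduct system of the matrix $\Pi_{ij}=\mu(i^{-1}j)$. Then $\Cenv(\T^+(X))=\T(X)$.
\end{cor}

\begin{proof}
Let $s$ lie in the support of $\mu$. Choose $w_1,\dots,w_n$ in the support with $w_n=s$ and $w_1\cdots w_n=e$, and put $\gamma_s=\mu(w_1)\cdots\mu(w_n)>0$. Let $j\in\Gamma$, and let $k=jx$ for some $x\ne s$ in the support.

The paths of length $n+1$ from $j$ to $k$ that are at $j$ at time $n$ have total weight $\Pi^n_{jj}\mu(x)>0$. The path with steps $x,w_1,\dots,w_n$ also leads from $j$ to $k$, and has weight $\mu(x)\gamma_s$. At time $n$ it is at $jxs^{-1}\ne j$. Therefore
\[
\frac{\Pi^n_{jj}\Pi_{jk}}{\Pi^{n+1}_{jk}}\le\frac{\Pi^n_{jj}}{\Pi^n_{jj}+\gamma_s}\le\frac1{1+\gamma_s}.
\]
Apply this to two distinct elements $s$ and $s'$ of the support, with word lengths $n$ and $n'$. Every $x$ differs from at least one of them. So \eqref{eq:markov} holds with $\Lambda=\{(n,j),(n',j)\}$. Hence $\Omega_0=\Gamma$, and the Shilov ideal is zero.
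\end{proof}

\end{document}
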